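\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{The}{Theorem}[section]
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[The]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}

\title{Focal stability of generic Riemannian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The focal decomposition of a Riemannian manifold $M^m$ at a point $p$ sorts the vectors $v\in T_pM$ by the number of geodesics of length $|v|$ from $p$ to $\exp_pv$. Kupka, Peixoto and Pugh conjectured that for a generic metric this decomposition is topologically stable on bounded sets. This was known for surfaces without conjugate points. We prove the conjecture in every dimension, with no assumption on conjugate points, for smooth metrics and for $C^r$ metrics with $r\geqslant r_0(m)$. We also show that it fails on every manifold for $C^r$ metrics with $2\leqslant r\leqslant m+1$. A consequence of the first result is that the generic cut locus is stable up to ambient bi-Lipschitz homeomorphisms.
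\end{abstract}

\maketitle

\section{Introduction}

We have two aims. The first is to prove the Focal Stability Conjecture of Kupka, Peixoto and Pugh \cite{KPP} in all dimensions. The second is to show that the conjecture becomes false when the metrics have too few derivatives compared with the dimension.

The following data are fixed in the whole paper: a connected smooth manifold $M$ without boundary, of dimension $m\geqslant2$, a point $p\in M$, and a norm $\|\cdot\|$ on $T_pM$. For $2\leqslant r\leqslant\infty$, let $\cR^r$ be the space of complete $C^r$ Riemannian metrics on $M$ with the Whitney $C^r$ topology. It is a Baire space in which $\cR^\infty$ is dense. A property is \emph{generic} if it holds on a residual set. For $g\in\cR^r$ we write $\gamma_v(t)=\exp_p(tv)$, $t\in[0,1]$, and
\[
B_g(R)=\{v\in T_pM:|v|_g\leqslant R\},\qquad W_g(v)=\big(\exp_pv,\tfrac12|v|_g^2\big)\in M\times\R .
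\]
The \emph{focal index} of $v$ is the number of points in the fibre of $W_g$ through $v$. The vectors of index $k$ form a set $\sigma_k(g)$, and the partition
\[
T_pM=\sigma_1(g)\cup\sigma_2(g)\cup\dots\cup\sigma_\infty(g)
\]
is the \emph{focal decomposition} at $p$. The metric $g$ is \emph{focally stable at $p$} if the following holds for every compact $S\subset T_pM$ and every $\varepsilon>0$. For each $g'$ close enough to $g$ there are balls $B,B'\supset S$ and a homeomorphism $h:B\to B'$, $\varepsilon$-close to the identity, with
\[
h(\sigma_k(g)\cap B)=\sigma_k(g')\cap B'\qquad\text{for all }k .
\]
The conjecture asserts that the generic metric is focally stable at $p$ (see \cite{KPP}, and also \cite{PP,KMP}).

The focal decomposition goes back to Peixoto's work on two-point boundary value problems \cite{Peixoto}. It is related to the Brillouin zones of crystals and to semiclassical quantization \cite{KPP}. For analytic metrics, Kupka and Peixoto \cite{KP} showed that the sets $\sigma_k$ are unions of strata of a Whitney stratification. For smooth metrics they can be wild, but generically the index is at most $m+1$ \cite{KPP}. Peixoto and Pugh \cite{PP} proved the conjecture for surfaces without conjugate points. To our knowledge this was the only known case.

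More is known if one keeps only the minimizing geodesics. Buchner \cite{Buchner} proved that the cut locus of $p$ is generically stable up to diffeomorphism when $m\leqslant6$. Wall \cite{Wall} obtained stability up to homeomorphism in all dimensions. For the topological stability of generic families of functions and of germs of wave fronts, see Looijenga \cite{Looijenga} and Izumiya \cite{Izumiya}. For generic singularities of exponential maps, see Klok \cite{Klok}. In the focal problem all geodesics count. They may overlap, pass through $p$ again, or be the two orientations of one loop, so their lengths cannot always be perturbed independently.

In this paper we prove the conjecture in $\cR^r$ for $r_0(m)\leqslant r\leqslant\infty$, where $r_0(m)$ is finite and depends only on the dimension (Theorem \ref{thm:main}). In fact we show that the map $W_g$ itself is stable on balls, with a bi-Lipschitz change of variables in the target. This improves the homeomorphisms in Wall's theorem to bi-Lipschitz ones (Corollary \ref{cor:cut}). The proof places $g$ in a finite-dimensional analytic family of metrics whose total wave front is differentiably stable. A perturbation of the metric then only moves a slice of one fixed subanalytic set. This scheme comes from the theory of Thom and Mather \cite{GWPL,Looijenga}. We use the Lipschitz stratifications of Mostowski \cite{Mostowski} and Parusi\'nski \cite{Parusinski} in place of canonical stratifications.

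We also prove that, for $2\leqslant r\leqslant m+1$, there is a nonempty open subset of $\cR^r$ which contains no focally stable metric (Theorem \ref{thm:fail}). So $r=\infty$ is the only class in which the conjecture holds in all dimensions. The range $m+2\leqslant r<r_0(m)$ is not decided here.

Section \ref{sec:tools} states the tools we need from analysis and from subanalytic geometry. In Section \ref{sec:conj} we study conjugate points and geodesic loops of generic metrics and construct the analytic families. Section \ref{sec:main} contains the proof of the conjecture, and Section \ref{sec:fail} the counterexamples. The statements of Section \ref{sec:tools} are proved in Section \ref{sec:proofs}.

\section{Preparation and stratification}\label{sec:tools}

The first proposition is a form of Malgrange's preparation theorem \cite{Malgrange} for finitely differentiable data (compare Lassalle \cite{Lassalle}). It is important that the loss of derivatives does not depend on the number of parameters. Let $\mathcal E_n$ be the ring of $C^\infty$ germs at $0\in\R^n$. The maximal ideal of a ring of germs is denoted by $\fm$. By Nakayama's lemma, for an ideal $I\subset\mathcal E_n$,
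\begin{equation}\label{eq:nak}
\dim\mathcal E_n/I\leqslant\mu\iff\dim\mathcal E_n/(I+\fm^{\mu+1})\leqslant\mu,
\end{equation}
and in this case $\fm^\mu\subset I$.

\begin{Pro}\label{pro:prep}
For all $n,\mu\geqslant1$ there is an integer $r_1=r_1(n,\mu)\geqslant3$ with the following property. Let $b,c,l,J$ be arbitrary. For $1\leqslant i\leqslant l$ and $1\leqslant j\leqslant J$, let $a^i(x,y)\in\R^c$ and $\alpha^i_j(x,y)\in\R$ be $C^{r_1}$ germs at $0\in\R^n\times\R^b$ whose restrictions to $y=0$ are $C^\infty$, with $a^i(0,0)=0$. Let $Q_i$ be the quotient of $\mathcal E_n$ by the components of $a^i(\cdot,0)$. Assume that $\dim Q_i\leqslant\mu$ for all $i$, and that the tuples $\alpha_j=(\alpha_j^1,\dots,\alpha_j^l)$, restricted to $y=0$, span $\bigoplus_iQ_i$.

Then for any $C^{r_1}$ germs $u^1,\dots,u^l$ there are $C^3$ germs $\eta_j(y)$ such that
\[
u^i(x,y)=\sum_j\eta_j(y)\alpha^i_j(x,y)\quad\text{on }\{a^i=0\},\qquad1\leqslant i\leqslant l .
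\]
If all the data are $C^\infty$, the $\eta_j$ can be taken $C^\infty$.
\end{Pro}

The second proposition, a variant of the special curve lemma of \cite{KM}, reduces neighborhoods to curves.

\begin{Pro}\label{pro:curve}
Let $\Omega\subset M$ be open and relatively compact, and let $T_j\to T$ be tensor fields converging in $C^r(\overline\Omega)$, $r\leqslant\infty$. After passing to a subsequence, there is a family $T(\tau)$, $\tau\in\R$, of class $C^r$ on $\Omega\times\R$, with $T(0)=T$ and $T(2^{-j})=T_j$ for all $j$.
\end{Pro}

The third combines theorems of Hardt and Parusi\'nski.

\begin{Pro}\label{pro:strat}
Let $X$ and $K$ be compact subanalytic subsets of Euclidean spaces, and let $F:X\to K$ be continuous and subanalytic, with finite fibres. There is a finite partition of $K$ into connected subanalytic submanifolds, called strata, with the following properties. Call a vector field \emph{stratified} if it is tangent to all strata.
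\begin{enumerate}[\rm (1)]
\item Every vector tangent to a stratum is a value of a Lipschitz stratified vector field on $K$.
\item If $V_\tau$ is a stratified field, continuous in $\tau$ and uniformly Lipschitz on $K$, then each of its integral curves in $K$ stays in one stratum.
\item If $\Theta_\tau$, $|\tau|\leqslant\tau_0$, is an isotopy of $K$ which preserves each stratum, then there is an isotopy $\theta_\tau$ of $X$ with $F\circ\theta_\tau=\Theta_\tau\circ F$.
\end{enumerate}
\end{Pro}

Here and below an isotopy is a jointly continuous family of homeomorphisms, equal to the identity at $\tau=0$.

Finally we quote Tougeron's theorem that finite determinacy holds in general (see \cite[Chapter III, \S7]{GWPL}). Among the $(\mu+1)$-jets of germs $f\in\mathcal E_n$ with $f(0)=0$, those satisfying
\[
\dim\mathcal E_n/\big((f,\partial_1f,\dots,\partial_nf)+\fm^{\mu+1}\big)>\mu
\]
form a real algebraic set $T_\mu$, and the codimension of $T_\mu$ tends to infinity with $\mu$. We take $n=m-1$ and fix from now on $\mu=\mu(m)$ such that $\operatorname{codim}T_\mu\geqslant2m$. We put
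\[
r_0=r_0(m)=r_1(m,\mu)+1 .
\]

\section{Conjugate points and geodesic loops}\label{sec:conj}

\subsection{Local algebras and generating functions}

Let $g\in\cR^\infty$. The \emph{local algebra} $Q_v$ of $v\in T_pM$ is the quotient of the ring of smooth germs at $v$ by the components of $W_g-W_g(v)$, taken in any chart. If $v$ is not conjugate, then $Q_v=\R$.

Let $v\neq0$. Choose $t_0\in(0,1)$ such that $\gamma_v(t_0)$ is conjugate along $\gamma_v$ to neither endpoint. This excludes only finitely many $t_0$. For $x$ near $\gamma_v(t_0)$ and $q$ near $\gamma_v(1)$, let $L_1(x)$ be the length of the geodesic from $p$ to $x$ close to $\gamma_v|_{[0,t_0]}$, and let $L_2(x,q)$ be the length of the geodesic from $x$ to $q$ close to $\gamma_v|_{[t_0,1]}$. Let $\Sigma$ be a small hypersurface through $\gamma_v(t_0)$, transverse to $\gamma_v$ and identified with an open subset of $\R^{m-1}$. We call
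\[
f(x,q)=L_1(x)+L_2(x,q),\qquad x\in\Sigma,
\]
a \emph{generating function} at $v$.

\begin{Lem}\label{lem:gen}
The map $(x,q)\mapsto d_xf(x,q)$ is a submersion. For $w$ near $v$, let $x(w)$ be the point where $\gamma_w$ crosses $\Sigma$ at a time near $t_0$. Then $w\mapsto(x(w),\exp_pw)$ is a local diffeomorphism onto $\{d_xf=0\}$, and $f(x(w),\exp_pw)=|w|$.

Moreover, put $f_w=f(\cdot,\exp_pw)-|w|$. Then $Q_w$ is isomorphic to the ring of germs at $x(w)\in\Sigma$ modulo $f_w$ and its first derivatives, and $w$ is conjugate if and only if the critical point $x(w)$ of $f_w$ is degenerate.
\end{Lem}

\begin{proof}
The unit covectors $dL_1$ and $-d_xL_2$ on $M$ are dual to the directions at $x$ of the two geodesics. Both are close to the direction of $\gamma_v$, near which restriction to $T_x\Sigma$ is a chart of the unit sphere. So $d_xf=0$ exactly when the two pieces form one geodesic. The direction of the second piece is a submersive function of $q$, because $x$ and $q$ are not conjugate. This proves the first part. On $\{d_xf=0\}$ the maps $\exp_p$ and $W_g$ become $(x,q)\mapsto q$ and $(x,q)\mapsto(q,f^2/2)$, and the second part follows.
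\end{proof}

\subsection{Geodesics of equal length}

Changing a metric near a point which a geodesic visits only once is a standard device (see for instance \cite{Buchner,KPP}). The next lemma shows that it is available for geodesics of equal length, even when they overlap.

\begin{Lem}\label{lem:indep}
Suppose that no closed geodesic of $g\in\cR^\infty$ passes through $p$. Let $v_1,\dots,v_l$ be distinct vectors of the same length $L>0$, such that no $\gamma_{v_i}$ is the reverse of another. Then the germs at $v_1,\dots,v_l$ of the function
\[
I_\varphi(w)=\int_0^1\varphi(\gamma_w(t))\,dt,\qquad|w|=L,
\]
can be prescribed arbitrarily by a choice of $\varphi\in C_c^\infty(M)$. If $l=1$, there is $t_1<1$, independent of the prescribed germ, such that $\varphi$ can be taken to vanish near $\gamma_{v_1}([t_1,1])$.
\end{Lem}

\begin{proof}
Let $c:\R\to M$ be the geodesic extending $\gamma_{v_1}$. Its tangent lines at distinct times $a,b$ are distinct. Indeed, $\dot c(a)=\dot c(b)$ would make $c$ closed, and $\dot c(a)=-\dot c(b)$ would give $\dot c(\frac{a+b}2)=0$. Each $\gamma_{v_j}$ which is somewhere tangent to $c$ is therefore, up to orientation, the restriction of $c$ to a unique interval of length one. By assumption these intervals are distinct. Let $\gamma_{v_i}$ correspond to the leftmost one. This interval contains a compact subinterval which is disjoint from the other intervals. Along that subinterval, all intersections of $\gamma_{v_i}$ with itself and with the other $\gamma_{v_j}$ are non-tangential, hence finite in number. So there is $t_*\in(0,1)$ such that $t_*v_i$ is not conjugate and
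\[
\gamma_{v_j}(t)=\gamma_{v_i}(t_*)\quad\text{only for }(j,t)=(i,t_*).
\]

The map $(t,w)\mapsto\exp_p(tw)$, $|w|=L$, is a chart near $(t_*,v_i)$. In this chart put $\varphi=\rho(t)\psi(w)$, where $\rho$ and $\psi$ have small supports and $\int\rho=1$. Then $I_\varphi=\psi$ near $v_i$, and $I_\varphi=0$ near $v_j$ for $j\neq i$. This settles the case $l=1$, with any $t_1\in(t_*,1)$. In general we first prescribe the germs at the $v_j$, $j\neq i$, by induction on $l$, and then correct the germ at $v_i$.
\end{proof}

By a \emph{loop} we mean a geodesic $\gamma_v$ with $v\neq0$ and $\exp_pv=p$.

\begin{Pro}\label{pro:generic}
The generic $g\in\cR^\infty$ has the following properties.
\begin{enumerate}[\rm (1)]
\item No closed geodesic passes through $p$.
\item $\dim Q_v\leqslant\mu$ for all $v\in T_pM$, and $v$ is not conjugate if $\gamma_v$ is a loop.
\item Two distinct loops of the same length are reverses of each other.
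\end{enumerate}
In particular, all fibres of $W_g$ are finite.
\end{Pro}

\begin{proof}
Denote by (1)$_L$, (2)$_L$, (3)$_L$ these properties restricted to lengths at most $L$. By compactness and \eqref{eq:nak}, (1)$_L$ and (2)$_L$ are open. Under (2)$_L$ there are finitely many loops of length at most $L$. They continue smoothly under perturbation, and every loop of length at most $L$ of a nearby metric is one of these continuations. Hence (2)$_L$ and (3)$_L$ together are open. It remains to prove density.

On a closed manifold, the metrics with only countably many closed geodesics are dense, by the bumpy metric theorem \cite{Anosov}. If $M$ is not compact, apply this to a closed manifold containing a large compact neighborhood of $p$, and cut off the perturbation. In both cases, after a small perturbation there are points arbitrarily near $p$ which lie on no closed geodesic of length at most $L$. Pulling back by a compactly supported diffeomorphism near the identity, we obtain (1)$_L$. Thus (1) is generic.

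Let $g$ satisfy (1). Consider families $g_s=(1+\sum_js_j\varphi_j)g$ with $\varphi_j\in C_c^\infty(M)$. Given $v\neq0$, take $t_1$ from Lemma \ref{lem:indep} and a generating function $f(x,q,s)$ for $g_s$ with $t_0>t_1$. If $\varphi_j$ vanishes near $\gamma_v([t_1,1])$, the first variation formula gives
\[
\partial_{s_j}f(x(w),q,0)=\tfrac12|v|\,I_{\varphi_j}(w),\qquad|w|=|v| .
\]
The map $w\mapsto x(w)$ is a local diffeomorphism from this sphere to $\Sigma$. By Lemma \ref{lem:indep}, we can choose finitely many $\varphi_j$ so that the $(\mu+1)$-jet of $f(\cdot,q,s)-f(x,q,s)$ at $x$ is a submersive function of $s$ near $(\gamma_v(t_0),\gamma_v(1),0)$.

Small vectors are not conjugate. We cover the rest of $B_g(L+1)$ by finitely many such neighborhoods and use all the corresponding $\varphi_j$ in one family. In each neighborhood, the triples $(x,q,s)$ whose jet lies in $T_\mu$ form a finite union of submanifolds of codimension at least $2m$. Since $(x,q)$ has $2m-1$ components, the projection of this set to the $s$-space has measure zero. By Sard's theorem, for almost every $s$ the functions $f(\cdot,p,s)$, where defined, have only nondegenerate critical points. By Lemma \ref{lem:gen} and \eqref{eq:nak}, $g_s$ satisfies (2)$_L$ for almost every small $s$. Thus (2) is generic.

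Finally let $g$ satisfy (1) and (2). For each pair of loops $\gamma_v,\gamma_w$ violating (3)$_L$, the linear form $\varphi\mapsto I_\varphi(v)-I_\varphi(w)$ is nonzero by Lemma \ref{lem:indep}. Choose $\varphi$ outside the kernels of these finitely many forms. Then $(1+s\varphi)g$ satisfies (2)$_L$ and (3)$_L$ for small $s\neq0$.

If $\dim Q_v<\infty$, then $v$ is isolated in its fibre. The fibres are compact, so the last assertion follows.
\end{proof}

\subsection{Versal families of metrics}

Fix $R>0$ and a metric $g$ as in Proposition \ref{pro:generic}. Let $\Omega$ be a relatively compact open set containing the closed $g$-ball of radius $R+3$ about $p$. Until the end of the proof of Theorem \ref{thm:main}, all perturbations of $g$ are so small on $\Omega$ that their geodesics from $p$ of length at most $R+2$ stay in a compact subset of $\Omega$. Only geodesics of length less than $R+2$ are considered.

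Let $G_{s,\tau}$ be a family of metrics on $\Omega$, with $s\in\R^N$ and $\tau\in\R$ small. Put $Z=M\times\R\times\R^N$, with points $z=(q,e,s)$, and
\[
\cW_\tau(v,s)=(W_{G_{s,\tau}}(v),s)\in Z .
\]
With $\gamma=\gamma_v$ the geodesic of $G=G_{s,\tau}$, define
\[
\xi=G(\dot\gamma(1),\cdot),\qquad
\zeta_j=\frac12\int_0^1(\partial_{s_j}G)(\dot\gamma,\dot\gamma)\,dt,\qquad
\kappa=\frac12\int_0^1(\partial_\tau G)(\dot\gamma,\dot\gamma)\,dt .
\]
These are functions of $(v,s,\tau)$. They are $C^{r-1}$, as is $\cW$, if the family is jointly $C^r$. Consider the covector
\[
\alpha_\tau(v,s)=de-\xi\cdot dq-\sum_j\zeta_j\,ds_j\ \in\ T^*_{\cW_\tau(v,s)}Z .
\]
The first variation formula for the energy says that
\begin{equation}\label{eq:first}
\alpha_\tau\circ d\cW_\tau=0,\qquad\alpha_\tau(\partial_\tau\cW_\tau)=\kappa .
\end{equation}
For a family $G_s$ without the parameter $\tau$ we write $\cW$ for $\cW_\tau$.

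\begin{defn}
A smooth family $G_s$ is \emph{versal at} $z=(q,e,s)$ if the local algebras $Q_v$ of $G_s$ at the points $v\in W_{G_s}^{-1}(q,e)$ have dimension at most $\mu$, and the functions $1,\xi_1,\dots,\xi_m,\zeta_1,\dots,\zeta_N$ span their direct sum. The fibre is allowed to be empty.
\end{defn}

\begin{Lem}\label{lem:solve}
Let $G_{s,\tau}$ be jointly $C^{r_0}$, and let the family $G_{s,0}$ be smooth and versal at $z_0$.
\begin{enumerate}[\rm (1)]
\item For every $C^{r_0-1}$ function $u(v,s,\tau)$ there is a vector field $\eta_\tau(z)$ on $Z$, defined and $C^3$ for $(z,\tau)$ near $(z_0,0)$, such that $\alpha_\tau(\eta_\tau\circ\cW_\tau)=u$ wherever the left side is defined.
\item If $G_{s,\tau}$ is smooth, then $G_{\cdot,\tau}$ is versal at $z$ for all $(z,\tau)$ near $(z_0,0)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $v_1,\dots,v_l$ be the fibre over $z_0$. By properness, the fibres over all $(z,\tau)$ near $(z_0,0)$ lie near these points. For (1), apply Proposition \ref{pro:prep} with
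\[
x=v-v_i,\qquad y=(z-z_0,\tau),\qquad a^i=W_{G_{s,\tau}}(v)-(q,e),
\]
and with the components of $\alpha_\tau$ as the $\alpha_j$.

For (2), the bound on $\dim Q_v$ is open by \eqref{eq:nak}. Apply (1), with smooth $\eta$, to the products of the linear coordinates of $v$ with the components of $\alpha_\tau$. In the direct sum of the local algebras over a nearby $(z,\tau)$, a smooth function of $\cW_\tau$ acts as a scalar. So the span of the components of $\alpha_\tau$ in this sum is invariant under multiplication by the coordinates of $v$. It contains $1$, hence all polynomials in $v$, and these span the direct sum.
\end{proof}

We give $M$ a real analytic structure and a closed analytic embedding in a Euclidean space \cite{Grauert}. Smooth tensor fields on $M$ are then limits of analytic ones, in $C^\infty$ on compact sets.

\begin{Pro}\label{pro:versal}
There is an analytic family $G_s$ of symmetric tensor fields on $M$, with $G_0$ arbitrarily close to $g$ in $C^\infty$ on any given compact set, and there is $\delta>0$, such that $G_s$ is versal at all $(q,e,s)$ with $e\leqslant\frac12(R+1)^2$ and $|s|\leqslant\delta$.
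\end{Pro}

\begin{proof}
Consider first the smooth families $(1+\sum_js_j\varphi_j)g$. For them $\zeta_j(v,0)=\frac12|v|^2I_{\varphi_j}(v)$. Fix $(q,e)$ with a nonempty fibre.

If $q\neq p$, Lemma \ref{lem:indep} applies to the fibre. Each $Q_v$ is a quotient of the ring of germs on the sphere $\{|w|^2=2e\}$, so finitely many $\varphi_j$ make the family versal at $(q,e,0)$. If $q=p$ and $e=0$, the fibre is $\{0\}$ and $Q_0=\R$ is spanned by $1$. If $q=p$ and $e>0$, the fibre consists of the two orientations of one non-conjugate loop, and the direct sum is $\R^2$. The $\zeta_j$ cannot separate these two vectors. But distinct geodesics have distinct final covectors, so $1,\xi_1,\dots,\xi_m$ span $\R^2$.

Versality at $(q,e,0)$ is open in $(q,e)$ by Lemma \ref{lem:solve}(2), and it is kept when more $\varphi_j$ are added. By compactness, one family is versal at all $(q,e,0)$ with $e\leqslant\frac12(R+1)^2$. Now take a sequence of analytic approximations of $(g,\varphi_1,\dots,\varphi_N)$. By Proposition \ref{pro:curve}, a subsequence lies on a smooth curve parametrized by $\tau$. Lemma \ref{lem:solve}(2) and compactness show that all its late terms have the required property.
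\end{proof}

\section{Focal stability of generic metrics}\label{sec:main}

\subsection{The stability theorem}

\begin{defn}
Two metrics $g,g'$ are \emph{$(R,\varepsilon)$-equivalent} if there are a homeomorphism $h:B_g(R)\to B_{g'}(R)$ with $\|h(v)-v\|<\varepsilon$, and a bi-Lipschitz homeomorphism $H$ of $M\times\R$, equal to the identity outside a compact set, such that
\[
W_{g'}\circ h=H\circ W_g\quad\text{on }B_g(R).
\]
\end{defn}

This relation is symmetric, and the errors $\varepsilon$ add under composition. The ball $B_g(R)$ is a union of fibres of $W_g$, and $h$ maps fibres onto fibres. So $h$ preserves the focal index.

\begin{The}\label{thm:main}
Let $r_0(m)\leqslant r\leqslant\infty$. The generic $g\in\cR^r$ has the following property: for every integer $R\geqslant1$ and every $\varepsilon>0$, all metrics in some neighborhood of $g$ in $\cR^r$ are $(R,\varepsilon)$-equivalent to $g$. In particular, the generic $g\in\cR^r$ is focally stable at $p$.
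\end{The}

The proof needs two lemmas, for which we now fix the setting. Let $R$, $g$, $\Omega$, $G_s$ and $\delta$ be as in Proposition \ref{pro:versal}, and let
\[
X=\{(v,s):|s|\leqslant\delta,\ |v|_{G_s}\leqslant R+1\}.
\]
The map $\cW$ is analytic near $X$ and has finite fibres on $X$. Choose a compact subanalytic set $K\subset Z$ whose interior in $Z$ contains $\cW(X)$. Stratify $K$ by applying Proposition \ref{pro:strat} to $\cW:X\to K$.

By Sard's theorem there is $(E,s^*)$, arbitrarily close to $(\frac12R^2,0)$, such that on every stratum $s^*$ is a regular value of the function $s$ and $(E,s^*)$ is a regular value of $(e,s)$. We take $|s^*|<\delta$ and $R^*:=\sqrt{2E}<R+1$, and put
\begin{gather*}
g^*=G_{s^*},\qquad B^*=B_{g^*}(R^*)\times\{s^*\},\\
Y=\{s=s^*\}\subset Z,\qquad Y_-=Y\cap\{e\leqslant E\},\qquad Y_0=Y\cap\{e=E\}.
\end{gather*}
The set $B^*=\cW^{-1}(Y_-)$ lies in the interior of $X$.

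Let $g_\tau$ be any family of metrics on $\Omega$, jointly $C^{r_0}$, with $g_0=g^*$. Put $G_{s,\tau}=G_s+g_\tau-g^*$, so that $\cW_0=\cW$ and $G_{s^*,\tau}=g_\tau$. The first lemma is the homotopy argument for the stability of Legendrian maps (compare \cite{AGV}).

\begin{Lem}\label{lem:smooth}
For small $\tau$ there are a $C^3$ isotopy $\Psi_\tau$ of $Z$ by diffeomorphisms, supported in a compact set $C\subset\operatorname{int}K$, and the flow $\Phi_\tau$ of a time-dependent $C^1$ vector field defined near $B^*$, such that
\[
\cW_\tau\circ\Phi_\tau=\Psi_\tau\circ\cW
\]
on a fixed neighborhood of $B^*$.
\end{Lem}

\begin{proof}
Apply Lemma \ref{lem:solve}(1) with $u=\kappa$ at the points of the compact set $\cW(B^*)$, and glue with a partition of unity on $Z$. This gives a $C^3$ field $\eta_\tau$, supported in a compact set $C\subset\operatorname{int}K$, such that
\begin{equation}\label{eq:eta}
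\alpha_\tau(\eta_\tau\circ\cW_\tau)=\kappa
\end{equation}
near $B^*$ for small $\tau$. Let $\Psi_\tau$ be its flow.

Consider the projectivized cotangent bundle $PT^*Z$, a contact manifold of dimension $2(m+N)+1$, and the $C^2$ map into it
\[
\Lambda(v,s,\tau)=\Lambda_\tau(v,s)=\big(\Psi_\tau^{-1}\circ\cW_\tau(v,s),\ [\alpha_\tau(v,s)\circ d\Psi_\tau]\big).
\]
Each $\Lambda_\tau$ is an immersion, because the backward geodesic flow recovers $(v,s)$ from $(q,\xi,s)$. By \eqref{eq:first} and \eqref{eq:eta}, $\alpha_\tau$ annihilates the image of $d\cW_\tau$ and also $\partial_\tau\cW_\tau-\eta_\tau\circ\cW_\tau$. This means that $\Lambda^*\vartheta=0$ for every local contact form $\vartheta$. Then $\Lambda^*d\vartheta=0$, so the image of $d\Lambda$ is isotropic and has dimension at most $m+N$. This is already the rank of $d\Lambda_\tau$. Hence there is a unique $C^1$ field $U_\tau$ near $B^*$ with $\partial_\tau\Lambda_\tau+d\Lambda_\tau(U_\tau)=0$. Its flow satisfies $\Lambda_\tau\circ\Phi_\tau=\Lambda_0$. Projecting to $Z$ gives the assertion.
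\end{proof}

The isotopy $\Psi_\tau$ need not preserve the slice $Y$. The second lemma corrects this.

\begin{Lem}\label{lem:slice}
For small $\tau$ there is an isotopy $\Theta_\tau$ of $Z$ by bi-Lipschitz homeomorphisms, supported in $C$ and preserving each stratum, such that $H_\tau=\Psi_\tau\circ\Theta_\tau$ maps each of $Y$ and $Y_-$ onto itself.
\end{Lem}

\begin{proof}
Put $s_\tau=s\circ\Psi_\tau$ and $e_\tau=e\circ\Psi_\tau$. We look for a Lipschitz stratified field $V_\tau$ with
\begin{align}
\partial_\tau s_\tau+ds_\tau(V_\tau)&=0\quad\text{near }Y,\label{eq:V1}\\
\partial_\tau e_\tau+de_\tau(V_\tau)&=0\quad\text{near }Y_0.\label{eq:V2}
\end{align}

Let $z\in C\cap Y_0$. By the choice of $(E,s^*)$ and Proposition \ref{pro:strat}(1), there are $N+1$ Lipschitz stratified fields whose images under $(de,ds)$ form a basis of $\R^{N+1}$ at $z$. Near $z$ and for small $\tau$, a unique linear combination of them solves both equations, and its coefficients are Lipschitz. If $z\in(C\cap Y)\setminus Y_0$, we solve \eqref{eq:V1} in the same way with $N$ fields, on a neighborhood of $z$ whose closure misses $Y_0$.

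All these local solutions vanish outside $C$, since $\partial_\tau s_\tau$ and $\partial_\tau e_\tau$ vanish there. Glue finitely many of them with cutoff functions whose sum is $1$ near $C\cap Y$. The resulting field $V_\tau$ is stratified, Lipschitz and supported in $C$. It satisfies \eqref{eq:V1} and \eqref{eq:V2} on neighborhoods which do not depend on $\tau$.

Its flow $\Theta_\tau$ is bi-Lipschitz and preserves the strata by Proposition \ref{pro:strat}(2). Both $\Theta_\tau$ and $\Psi_\tau$ tend uniformly to the identity. So, for small $\tau$, if $z\in C$ and one of $z$, $H_\tau(z)$ belongs to $Y$, then the trajectory of $z$ stays where \eqref{eq:V1} holds, and $s(H_\tau(z))=s(z)$. Thus $H_\tau(Y)=Y$. In the same way $H_\tau(Y_0)=Y_0$. A path $\tau\mapsto H_\tau(z)$ in $Y$ therefore cannot cross $Y_0$, and $H_\tau(Y_-)=Y_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
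\emph{Step 1: stability along curves.} Let $g_\tau$ be as above. By Proposition \ref{pro:strat}(3), $\Theta_\tau$ lifts to an isotopy $\theta_\tau$ of $X$. For small $\tau$ the map $h_\tau=\Phi_\tau\circ\theta_\tau$ is defined, continuous and injective on a fixed neighborhood $O$ of $B^*$. It tends uniformly to the identity, and
\[
\cW_\tau\circ h_\tau=H_\tau\circ\cW\quad\text{on }O .
\]
The inverses of $\Phi_\tau$ and $\theta_\tau$ also tend uniformly to the identity near $B^*$. Hence, for small $\tau$, $h_\tau(O)$ contains the set
\[
\cW_\tau^{-1}(Y_-)=B_{g_\tau}(R^*)\times\{s^*\}.
\]
Since $H_\tau^{-1}(Y_-)=Y_-$, the preimage of this set under $h_\tau$ is exactly $B^*$. So, given $\varepsilon>0$, the maps $h_\tau|_{B^*}$ and $H_\tau|_Y$ show that $g_\tau$ is $(R^*,\varepsilon)$-equivalent to $g^*$ for all small $\tau$.

\emph{Step 2: a dense set of stable metrics.} For each $\varepsilon>0$, every metric close enough to $g^*$ in $C^{r_0}(\overline\Omega)$ is $(R^*,\varepsilon)$-equivalent to $g^*$. Otherwise Proposition \ref{pro:curve} would place a sequence of counterexamples on a curve $g_\tau$, contrary to Step 1.

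Multiplying a metric by a constant does not change its exponential map. So $g^{**}=(R/R^*)^2g^*$ has the same property with $R$ in place of $R^*$. Let $\chi\in C_c^\infty(M)$ be a fixed function equal to $1$ on $\Omega$. The metric $\tilde g=g+\chi(g^{**}-g)$ can be made arbitrarily close to $g$ in $\cR^\infty$. For every $\varepsilon>0$, it has a neighborhood in $\cR^r$ whose members are $(R,\varepsilon)$-equivalent to it. The metrics $g$ of Proposition \ref{pro:generic} are dense in $\cR^r$, and hence so are the metrics $\tilde g$.

\emph{Step 3: genericity.} For integers $R,j\geqslant1$, let $\mathcal U_{R,j}$ be the union of all open subsets of $\cR^r$ in which any two metrics are $(R,1/j)$-equivalent. It is open. It contains the metrics $\tilde g$ of Step 2, so it is dense. The residual set $\bigcap_{R,j}\mathcal U_{R,j}$ has the required property.
\end{proof}

\subsection{Bi-Lipschitz stability of the cut locus}

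\begin{Cor}\label{cor:cut}
Let $M$ be compact and $r_0(m)\leqslant r\leqslant\infty$. For $g$ in an open dense subset of $\cR^r$ and every $g'$ close enough to $g$, a bi-Lipschitz homeomorphism of $M$ carries the cut locus of $p$ for $g$ onto that for $g'$. It preserves the number of minimizing geodesics from $p$.
\end{Cor}

\begin{proof}
By Theorem \ref{thm:main}, it suffices to construct the homeomorphism when $g$ and $g'$ are $(R,\varepsilon)$-equivalent and $R$ exceeds both diameters. Put $u_g=\frac12\operatorname{dist}_g(p,\cdot)^2$. The set $\{(q,e):e<u_g(q)\}$ is the component of the complement of $W_g(B_g(R))$ which contains all points with $e<0$. Since $H$ has compact support, it maps this set onto the corresponding set for $g'$. So it maps the graph of $u_g$ onto the graph of $u_{g'}$. Both functions are Lipschitz, so this defines a bi-Lipschitz homeomorphism of $M$. The fibre of $W_g$ over $(q,u_g(q))$ consists of the minimizing geodesics to $q$, so their number is preserved. The cut locus is the closure of the set where this number is at least two \cite{Bishop}.
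\end{proof}

\section{Failure of focal stability in low regularity}\label{sec:fail}

In this section $2\leqslant r\leqslant m+1$. We first find a conjugate point whose degeneracy of order $r$ survives all small $C^r$ perturbations. We then turn it into a continuum of geodesics of equal length. Coordinates on a transversal $\Sigma$ are written $x=(a,x')\in\R\times\R^{m-2}$.

\begin{Lem}\label{lem:flat}
There is a nonempty open set $\mathcal U\subset\cR^r$ such that every smooth $g\in\mathcal U$ has an embedded geodesic from $p$ to some point $q$, of length $L<2$, with the following property. For one of its generating functions $f$ there is a smooth curve $x(a)=(a,x'(a))$ in $\Sigma$, with $x(a_0)$ on the geodesic, such that
\[
\partial_{x'}f(x(a),q)=0,\qquad f(x(a),q)=L+O(|a-a_0|^{r+1}).
\]
\end{Lem}

\begin{proof}
Take an analytic curve $\omega$ in the unit sphere of $\R^m$ which lies in no affine hyperplane. After a shift of the parameter, $\omega'(0),\dots,\omega^{(m)}(0)$ are linearly independent. Put $c(a)=(1+a^{m+2})^{1/2}\omega(a)$ for small $a$, and
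\[
D(a,q)=|c(a)-q|^2=1+|q|^2+a^{m+2}-2\langle c(a),q\rangle .
\]
The map $(\partial_aD,\dots,\partial_a^{m+1}D)$ vanishes at $(a,q)=(0,0)$ and is a local diffeomorphism there.

Identify a neighborhood of $p$ with $\R^m$ so that $p=c(0)$, and consider the segment $(1-t)p$, $0\leqslant t\leqslant1$. It is normal to $c$, and
\[
\partial_a^2D(0,(1-t)p)=2(1-t)|\omega'(0)|^2 .
\]
So the distance $u_1$ to the germ of $c$ is smooth near the open segment, and $|du_1|=1$. Along the segment it agrees to first order with $u_0(x)=|x-p|$. Let $u=(1-\beta)u_0+\beta u_1$, where $\beta$ is a smooth function of $t=\langle p-x,p\rangle$, equal to $0$ for $t\leqslant\frac14$ and to $1$ for $t\geqslant\frac12$. Then $|du|=1$ on the open segment, and also near it where $t\notin[\frac14,\frac12]$.

Choose $\bar g\in\cR^\infty$ which, near the closed segment, is the Euclidean metric multiplied by $|du|^2$, this factor being extended by $1$ near the endpoints. The gradient lines of $u$ near the segment are unit speed $\bar g$-geodesics from $p$. Take $\Sigma=\{u=\frac34\}$ near $p/4$, with origin at $p/4$. As first coordinate $a$ on $\Sigma$ take the parameter of the nearest point of $c$. The generating function of $\bar g$ is $f(x,q)=\frac34+|x-q|$, for $q$ near $0$.

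The set $\{a=0\}\subset\Sigma$ is a piece of a sphere of radius $\frac34$ about $p$, on which $f(\cdot,0)$ has a nondegenerate minimum at $p/4$. Hence $\partial_{x'}f=0$ has a unique local solution $x'=x'(a,q)$. Put $F(a,q)=f(a,x'(a,q),q)$. By Lemma \ref{lem:gen}, $\partial_aF$ is a submersion. Where it vanishes, $q$ lies on a normal to $c$ at $c(a)$, so $\partial_aD=0$. Since $\partial_aD$ is also a submersion, the two functions differ near $(0,0)$ by a smooth nonvanishing factor. As $r\leqslant m+1$, it follows that
\[
J=(\partial_aF,\dots,\partial_a^rF)
\]
vanishes at $(0,0)$ and is a submersion there. Choose a small closed $r$-dimensional disc through $(0,0)$ which $J$ maps diffeomorphically onto a ball centered at $0\in\R^r$.

Now let $g$ be smooth and $C^r$-close to $\bar g$. Its geodesic flow is $C^{r-1}$-close to that of $\bar g$. So its generating function on $\Sigma$ is defined on a fixed neighborhood. The differential $d_xf$, which is given by the directions of the two geodesic pieces, is $C^{r-1}$-close to that of $\bar g$. The same is then true of $x'(a,q)$, and of $\partial_aF(a,q)=(\partial_af)(a,x'(a,q),q)$. Thus the map $J$ of $g$ is uniformly close to that of $\bar g$. By Brouwer's fixed point theorem it has a zero $(a_0,q)$ in the disc. The corresponding geodesic is $C^1$-close to the segment, so it is embedded and shorter than $2$.
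\end{proof}

\begin{Lem}\label{lem:continuum}
Every smooth $g\in\mathcal U$ is a limit in $\cR^r$ of metrics which have a vector of length less than $2$ and of infinite focal index.
\end{Lem}

\begin{proof}
We use the notation of Lemma \ref{lem:flat}, with $f=L_1+L_2$. Let $V$ be the flow box of $\nabla L_1$ over a small disc $\Sigma_0\subset\Sigma$ about $x(a_0)$, for flow times in $[-3b,b]$, where $b>0$ is small. On $\Sigma_0$ put
\[
\psi_\delta(a,x')=-\chi_0\Big(\frac{a-a_0}\delta\Big)\chi_1(x')\big(f(x(a),q)-L\big),
\]
where the cutoff functions $\chi_0$ and $\chi_1$ equal $1$ near $0$ and $x'(a_0)$ respectively. We choose them so that for small $\delta$ the support of $\psi_\delta$ lies in a fixed compact subset of the interior of $\Sigma_0$. As $\delta\to0$, $\psi_\delta$ is bounded in $C^{r+1}$ and tends to $0$ in $C^r$.

Solve the eikonal equation
\[
|d(L_1+w)|_g=1\ \text{ in }V,\qquad w=\psi_\delta\ \text{ on }\Sigma_0,
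\]
by characteristics close to those of $L_1$. The characteristic map is bounded in $C^r$ and converges to the unperturbed one in $C^{r-1}$. Since $r\geqslant2$, it is a diffeomorphism for small $\delta$. So $w$ is smooth on $V$ and vanishes near the lateral boundary. It is bounded in $C^{r+1}$ and tends to $0$ in $C^r$.

Let $\rho$ be a smooth function on $V$, equal to $0$ for flow times at most $-2b$ and to $1$ for flow times at least $-b$. Put $u=L_1+\rho w$. Using $2\langle dL_1,dw\rangle=-|dw|^2$, we get
\[
|du|_g^2-1=2w\langle dL_1,d\rho\rangle-\rho|dw|^2+|d(\rho w)|^2 .
\]
This function is supported in the interior of $V$, at flow times in $[-2b,-b]$. It tends to $0$ in $C^r$: when the quadratic terms are differentiated at most $r$ times, in each product at most one factor carries $r+1$ derivatives of $w$. Hence $g_\delta=|du|_g^2\,g$, extended by $g$ outside $V$, tends to $g$ in $\cR^r$.

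Since $|du|_{g_\delta}=1$, the gradient lines of $u$ are $g_\delta$-geodesics. They continue backwards to $p$ along gradient lines of $L_1$. So each $x\in\Sigma$ near $x(a_0)$ is reached from $p$ by such a geodesic, of length $L_1(x)+\psi_\delta(x)$. The geodesics from these points to $q$ are unchanged. For $a$ near $a_0$ we have $\partial_{x'}(f+\psi_\delta)=0$ and $f+\psi_\delta=L$ at $(x(a),q)$. Thus all these $x(a)$ are critical points of $f(\cdot,q)+\psi_\delta$. As in Lemma \ref{lem:gen}, they give infinitely many $g_\delta$-geodesics of length $L$ from $p$ to $q$.
\end{proof}

\begin{The}\label{thm:fail}
If $2\leqslant r\leqslant m+1$, then no metric in the nonempty open set $\mathcal U\subset\cR^r$ is focally stable at $p$.
\end{The}

\begin{proof}
Suppose that $g\in\mathcal U$ is focally stable. Apply the definition with $S=B_g(3)$. By Lemma \ref{lem:continuum} there are metrics $g'$ arbitrarily near $g$ with $\sigma_\infty(g')\cap S\neq\varnothing$. Hence $\sigma_\infty(g)$ contains a vector $v$. Now apply the definition with $S=\{v\}$. It shows that $\sigma_\infty(g')\neq\varnothing$ for all $g'$ near $g$. This contradicts Proposition \ref{pro:generic}.
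\end{proof}

\section{Proofs of the statements of Section \ref{sec:tools}}\label{sec:proofs}

We begin with a rough version of the division theorem of Lassalle \cite{Lassalle}. We include a proof in order to show the independence of $b$.

\begin{Lem}\label{lem:div}
For all $\mu,k\geqslant1$ there is $r$ such that the following holds for every $b$. If $G$ and $u$ are $C^r$ germs at $0\in\R\times\R^b$ and $G(t,0)=t^\mu$, then there are $C^k$ germs $u_j(y)$ with $u(t,y)=\sum_{j<\mu}u_j(y)t^j$ on $\{G=0\}$.
\end{Lem}

\begin{proof}
Let $r=(\mu+2)(k+1)$ and $P_\lambda(t)=t^\mu+\sum_{j<\mu}\lambda_jt^j$. We first show that near the origin
\begin{equation}\label{eq:gendiv}
u(t,y)=A(t,y,\lambda)P_\lambda(t)+\sum_{j<\mu}B_j(y,\lambda)t^j,\qquad A,B_j\in C^k .
\end{equation}
We may assume that $u$ has compact support. Its Littlewood--Paley decomposition in $t$ gives $u=\sum_{\nu\geqslant0}U_\nu$, where $U_\nu$ is entire in $t$ and its derivatives of order at most $k$ are $O(2^{-\nu(r-k)})$ on $|\operatorname{Im}t|\leqslant2^{-\nu}$.

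For small $\lambda$ the roots of $P_\lambda$ lie in $|t|<\frac12$. We can choose $h\in[2^{-\nu-1},2^{-\nu}]$ so that the boundary $\Gamma$ of the rectangle $[-1,1]\times[-h,h]$ has distance at least $c2^{-\nu}$ from these roots. Here and below the constants depend only on $\mu$. Then $|P_\lambda|\geqslant c'2^{-\nu\mu}$ on $\Gamma$, and this remains true, with the same $\Gamma$, on a ball of radius $c''2^{-\nu\mu}$ about $\lambda$. For real $|t|<\frac12$, Cauchy's formula gives
\[
U_\nu(t,y)=\frac{P_\lambda(t)}{2\pi i}\oint_\Gamma\frac{U_\nu(w,y)\,dw}{P_\lambda(w)(w-t)}
+\frac1{2\pi i}\oint_\Gamma\frac{U_\nu(w,y)}{P_\lambda(w)}\,\frac{P_\lambda(w)-P_\lambda(t)}{w-t}\,dw .
\]
This has the form \eqref{eq:gendiv}. Glue these formulas with a partition of unity in $\lambda$ at scale $2^{-\nu\mu}$. Each derivative of a kernel or of the partition of unity costs a factor $O(2^{\nu\mu})$. So the $C^k$ norms of the quotient and the remainder are $O(2^{\nu(\mu+1)(k+1)-\nu(r-k)})=O(2^{-\nu})$. Summing over $\nu$ and taking real parts, we obtain \eqref{eq:gendiv}.

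Now apply \eqref{eq:gendiv} to $G$. At $(y,\lambda)=0$ we get $B=0$ and $A=1$. Differentiating in $\lambda$ there gives $\partial B/\partial\lambda=-\mathrm{Id}$. So there is a $C^k$ germ $\lambda(y)$ with $\lambda(0)=0$ and $B(y,\lambda(y))=0$. Then $G$ and $P_{\lambda(y)}$ have the same zeros near the origin. It remains to substitute $\lambda=\lambda(y)$ in \eqref{eq:gendiv} for $u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:prep}]
We claim that for all $n,\mu,k$ there are $r$ and $D$, independent of $b$, with the following property. If $G_1,\dots,G_n$ are $C^r$ germs on $\R^n\times\R^b$ with $G_i(x,0)=x_i^\mu$, then on their common zero set $V$ every $C^r$ germ agrees with a polynomial in $x$, of degree at most $D$, whose coefficients are $C^k$ germs in $y$.

The claim is trivial for $n=0$. For $n\geqslant1$ write $x=(x',t)$. For $i<n$, Hadamard's lemma gives $G_i=x_i^\mu+\sum_\beta y_\beta G_{i\beta}$ with $G_{i\beta}\in C^{r-1}$. Apply Lemma \ref{lem:div}, with divisor $G_n$ and parameters $(x',y)$, to the germs $t^jG_{i\beta}$, $j<\mu$. The equations $t^jG_i=0$ become
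\[
\big(x_i^\mu\,\mathrm{Id}+C_i(x',y)\big)(1,t,\dots,t^{\mu-1})^T=0\quad\text{on }V,\qquad C_i(x',0)=0 .
\]
Hence $G_i'=\det(x_i^\mu\,\mathrm{Id}+C_i)$ vanishes on $V$, does not depend on $t$, and satisfies $G_i'(x',0)=x_i^{\mu^2}$. By Lemma \ref{lem:div} again, any given germ equals $\sum_{j<\mu}u_j(x',y)t^j$ on $V$. If $r$ is large enough in terms of $n,\mu,k$, then the $G_i'$ and the $u_j$ are as differentiable as the claim for $(n-1,\mu^2,k)$ requires. This proves the claim by induction.

Take $r\geqslant3$ and $D$ from the claim with $k=3$, and put $r_1=r+1$. Since $\dim Q_i\leqslant\mu$, we have $x_j^\mu=w_j^i(x)\cdot a^i(x,0)$ with smooth $w^i_j$. So the claim applies on $\{a^i=0\}$, with $G_j=w^i_j(x)\cdot a^i(x,y)$.

Below, an equality between $l$-tuples of germs means that the $i$-th entries agree on $\{a^i=0\}$ for each $i$. Let $\mathbf e$ be the column which lists all tuples having a monomial of degree at most $D$ in one entry and $0$ in the others. By the claim, every $C^r$ tuple is a combination of the members of $\mathbf e$ with $C^3$ coefficients depending on $y$. By the spanning hypothesis and Hadamard's lemma, each member of $\mathbf e$ equals a constant linear combination of the $\alpha_j$ plus a sum $\sum_\beta y_\beta u_\beta$ with $C^r$ tuples $u_\beta$. Expanding the $u_\beta$, we get
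\[
\mathbf e=A\,(\alpha_1,\dots,\alpha_J)^T+C(y)\,\mathbf e,
\]
where the matrix $A$ is constant, $C$ is of class $C^3$ and $C(0)=0$. Inverting $\mathrm{Id}-C(y)$ expresses $\mathbf e$, and hence $(u^1,\dots,u^l)$, in the required form.

For smooth data the same proof works, with the smooth division theorem \cite{Malgrange} in place of Lemma \ref{lem:div}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:curve}]
Pass to a subsequence with $\|T_j-T\|_{C^{\min(j,r)}}\leqslant2^{-j^2}$. Take $\beta\in C_c^\infty((\frac34,\frac54))$ with $\beta(1)=1$, and put
\[
T(\tau)=T+\sum_j\beta(2^j\tau)(T_j-T).
\]
The terms have disjoint supports in $\tau$, and the series converges in $C^k$ for every finite $k\leqslant r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:strat}]
By Hardt's triviality theorem (see \cite[Chapter 9]{vdD}), $K$ has a finite partition into subanalytic sets over each of which $F$ is topologically a product. These sets are Boolean combinations of finitely many compact subanalytic sets. By Parusi\'nski's theorem \cite[\S1]{Parusinski}, $K$ has a Lipschitz stratification compatible with them. Since the fibres are finite, $F$ is a finite covering, possibly empty, over each stratum.

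Let $K^j$ be the union of the strata of dimension at most $j$; it is closed. A Lipschitz stratification has the following extension property \cite[\S1]{Parusinski}: if $K^{j-1}\subset A\subset K^j$, then every Lipschitz stratified field on $A$ extends to a Lipschitz stratified field on $K$. Let $w$ be tangent at $z$ to a stratum of dimension $j$. Apply the extension property to $A=K^{j-1}\cup\{z\}$ and to the field equal to $0$ on $K^{j-1}$ and to $w$ at $z$. This gives (1).

For (2), through each point of a stratum there is a local integral curve inside that stratum. By uniqueness of integral curves, the set of times which a given curve spends in a given stratum is open. These sets partition an interval, so only one of them is nonempty.

For (3), the path $\tau\mapsto\Theta_\tau(F(x))$ lies in one stratum, so it has a unique continuous lift $\tau\mapsto\theta_\tau(x)$ with $\theta_0(x)=x$. Each $\theta_\tau$ maps fibres bijectively onto fibres, and is therefore a bijection of $X$. It remains to prove continuity.

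For every $\varepsilon>0$ there is $\delta>0$ such that every continuum $A\subset X$ with $\operatorname{diam}F(A)<\delta$ has $\operatorname{diam}A<\varepsilon$. Otherwise a Hausdorff limit would be a continuum with more than one point inside a finite fibre. Hence the lifted paths are equicontinuous. If $x_j\to x$, every uniform limit of the paths $\theta_\tau(x_j)$ is a lift of $\Theta_\tau(F(x))$ through $x$, so it equals $\theta_\tau(x)$. By the Arzel\`a--Ascoli theorem, $\theta$ is jointly continuous. As $X$ is compact, each $\theta_\tau$ is a homeomorphism.
\end{proof}

\end{document}
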